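# A short proof of the probabilistic Weyl law for Berezin–Toeplitz operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oltman proved that the eigenvalues of a Berezin–Toeplitz operator with a small Gaussian perturbation almost surely equidistribute according to the symbol. We deduce this from three elementary lemmas and two classical facts about positive line bundles. The proof uses no symbol calculus, no Grushin problem, and no estimate for the extreme singular values of a random matrix. It also removes the non-concentration hypothesis on the symbol and gives the optimal range of coupling constants.

## 1. Introduction

Let $X$ be a compact connected Kähler manifold of complex dimension $d\ge1$. Let $L$ be a Hermitian holomorphic line bundle whose curvature gives the Kähler form, and let $\mu$ be the Liouville measure, normalized to have mass one. Put
$$H_N=H^0(X,L^N),\qquad n=\dim H_N,$$
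and let $\Pi_N:L^2(X,L^N)\to H_N$ be the orthogonal projection. The Toeplitz operator of a bounded function $f$ is $(T_Nf)u=\Pi_N(fu)$ for $u\in H_N$.

Let $G_N$ be an operator on $H_N$ whose entries in an orthonormal basis are independent standard complex Gaussians, with density $\pi^{-1}e^{-|w|^2}$. Nothing is assumed about the joint law for different $N$. The *empirical measure* of an operator with eigenvalues $\lambda_1,\dots,\lambda_n$ puts mass $1/n$ at each $\lambda_j$.

### Previous results

The main theorem of Oltman [O1, Theorem 2] concerns smooth symbols $f\sim f_0+N^{-1}f_1+\cdots$ such that, for some $\kappa\in(0,1]$,
$$\mu\{|f_0-z|^2\le t\}=O(t^\kappa)\quad\text{uniformly in }z\in\mathbb C. \tag{1}$$
It states that the empirical measure of $T_Nf+\delta G_N$ converges weakly to $(f_0)_*\mu$ almost surely, provided that for some $\varepsilon>0$
$$Ce^{-N^\beta}<\delta<C^{-1}N^{-d/2-\varepsilon},\qquad 0<\beta<\min\Big(2\varepsilon\kappa,\frac{\kappa}{\kappa+1}\Big). \tag{2}$$

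For tori, such a law was conjectured by Christiansen and Zworski [CZ]. Vogel [V] proved it with error estimates, following Hager and Sjöstrand [HS]. Oltman adapts Vogel's argument using an exotic symbol calculus developed in a separate paper [O2]. I know of no other proof of his theorem. The recent variants of Noël [N], for rough symbols, and Bertoni [Bt], for random potentials, also assume (1) and use semiclassical calculus.

For general matrices, regularization by noise goes back to Śniady [S] and Guionnet, Wood and Zeitouni [GWZ]. Basak, Paquette and Zeitouni [BPZ] and Vogel and Zeitouni [VZ] approximate the perturbed determinant by a product of unperturbed singular values. These last two results treat polynomially small noise and take a count of small singular values as a hypothesis.

### What is new

**Theorem.** *Let $f_0\in C^\infty(X;\mathbb C)$, and let $f=f^{(N)}$ be bounded measurable functions with $\sup|f-f_0|=O(N^{-1/2})$. Suppose that $\delta=\delta_N>0$ satisfies*
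$$\delta=o(N^{-d/2}),\qquad \log(1/\delta)=o(N). \tag{3}$$
*Then, almost surely, the empirical measure $\nu_N$ of $T_Nf+\delta G_N$ converges weakly to $\nu=(f_0)_*\mu$.*

Since (2) implies (3), this contains Oltman's theorem. Hypothesis (1) is not needed, and neither $o$ in (3) can be replaced by $O$ (§5.1).

The main contribution is the proof, which is complete in §§2–4. Like its predecessors, it uses logarithmic potentials, following Girko [G]. The other ingredients are replaced as follows.

| In [O1] | Here |
|---|---|
| Grushin problem, operator norm bound for $G_N$, least singular value theorem | One Gaussian integral in $\mathbb C^2$ (Lemma 1) |
| Composition, parametrix, functional calculus and trace formula for exotic symbols | One application of Jensen's inequality (Lemma 2) |
| Upper and lower bounds for the determinant | A lower bound only, together with Schur's inequality (Lemma 3) |

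The tools behind the lemmas are classical. The integral in Lemma 1 is a case of Newton's theorem in $\mathbb R^4$. Passing to a rectangular matrix to make a negative moment finite is also done, by other means, in [HSW]. The use of Jensen's inequality in Lemma 2 is that of Berezin [Bz] and Lieb [L]. Lemma 3 starts from the principle of descent in potential theory.

## 2. Two facts about positive line bundles

Throughout, $N$ is large. We use only the following geometric facts.

**The Bergman density** ([T]; [MM, Theorem 4.1.1]). For an orthonormal basis $u_1,\dots,u_n$ of $H_N$, the function $N^{-d}\sum_j|u_j|^2$ does not depend on the basis and converges uniformly to a constant $c>0$. Hence $n\sim cN^d$, and
$$\rho_N:=\frac1n\sum_{j=1}^n|u_j|^2\longrightarrow1\quad\text{uniformly on }X. \tag{4}$$

**The Kodaira–Hörmander estimate** ([MM, Theorem 1.5.5]). Every smooth section $v$ of $L^N$ satisfies $\|v-\Pi_Nv\|\le CN^{-1/2}\|\bar\partial v\|$.

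Take $v=f_0u$ with $u\in H_N$, so that $\bar\partial v=(\bar\partial f_0)u$. Since also $\|T_N(f-f_0)\|=O(N^{-1/2})$, the operator $A_N=T_Nf$ satisfies
$$\|A_Nu-f_0u\|\le\eta\|u\|\qquad(u\in H_N) \tag{5}$$
with $\eta=C'N^{-1/2}$. This is the only property of $T_Nf$ that we use.

## 3. Three lemmas

We write $s_1(B)\ge\dots\ge s_n(B)$ for the singular values of $B$, and $\|B\|_{HS}$ for its Hilbert–Schmidt norm. For a probability measure $\tau$ on $\mathbb C$ with finite second moment, put
$$U_\tau(z)=\int\log|z-w|\,d\tau(w).$$
This function is locally integrable, and $\Delta U_\tau=2\pi\tau$ as distributions.

### Gaussian noise does not make the determinant small

**Lemma 1.** *Let $B$ be an $n\times n$ matrix with singular values $s_j$, where $n\ge2$. Let $G$ have independent standard complex Gaussian entries. For all $\delta,t>0$,*
$$\mathbb P\Big(|\det(B+\delta G)|\le t^2\,\delta\prod_{j<n}\max(s_j,\delta)\Big)\le2t^2 .$$

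*Proof.* If $g$ is a standard Gaussian vector in $\mathbb C^2$ and $a\in\mathbb C^2$, then
$$\mathbb E\,|a+g|^{-2}=\int_0^\infty\mathbb E\,e^{-x|a+g|^2}dx=\int_0^\infty\frac{e^{-x|a|^2/(1+x)}}{(1+x)^2}\,dx=\int_0^1e^{-y|a|^2}dy\le\max(|a|,1)^{-2}. \tag{6}$$

By scaling, we may take $\delta=1$. By the singular value decomposition and the unitary invariance of $G$, we may take $B=\operatorname{diag}(s_j)$. The columns of $B+G$ are then independent vectors $x_j=s_je_j+g_j$, where $(e_j)$ is the standard basis. Let $V$ be the square root of the Gram determinant of the first $n-1$ columns.

Fix $j<n$, and give the other $n-2$ of these vectors arbitrary values. If they are linearly dependent, then $V=0$ whatever $x_j$ is. Otherwise $V=b\,|Px_j|$, where $b>0$ does not depend on $x_j$ and $P$ projects onto their two-dimensional orthogonal complement. By (6), and because $|Pe_j|\le1$,
$$\mathbb E\,|Px_j|^{-2}\le\max(s_j|Pe_j|,1)^{-2}\le\big|P\big(\max(s_j,1)e_j\big)\big|^{-2}.$$
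So replacing $x_j$ by the fixed vector $\max(s_j,1)e_j$ cannot decrease $\mathbb E\,V^{-2}\in[0,\infty]$. Doing this for $j=1,\dots,n-1$ in turn gives
$$\mathbb E\,V^{-2}\le\prod_{j<n}\max(s_j,1)^{-2}.$$
Hence $V>0$ almost surely. By Markov's inequality, $V\le t\prod_{j<n}\max(s_j,1)$ with probability at most $t^2$.

Finally, $|\det(B+G)|=V\,|\langle x_n,v\rangle|$, where $v$ is a unit normal to $x_1,\dots,x_{n-1}$. Given these columns, $\langle x_n,v\rangle$ is a shifted standard complex Gaussian, with density at most $1/\pi$. So its modulus is at most $t$ with probability at most $t^2$. A union bound finishes the proof. ∎

### The unperturbed singular values

Call $z\in\mathbb C$ *good* if there is $K<\infty$ such that
$$\nu\{w:|w-z|<r\}\le Kr^2\quad\text{for all }r>0 .$$
Lebesgue-almost every $z$ is good, because the Hardy–Littlewood maximal function of a finite measure is finite almost everywhere [R, Theorem 7.4]. This observation replaces hypothesis (1). At a good point,
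$$\int|f_0-z|^{-1}d\mu=\int_0^\infty\nu\{|w-z|<1/t\}\,dt\le1+K .$$
In particular, $\log|f_0-z|$ is $\mu$-integrable, with integral $U_\nu(z)$.

**Lemma 2.** *Let $A_N$ be any operators on $H_N$ that satisfy (5) with $0<\eta=\eta_N\to0$. Let $\delta=\delta_N\in(0,1]$ satisfy $\eta^2\log(1/\delta)\to0$. Then, for every good $z$,*
$$\liminf_{N\to\infty}\frac1n\sum_{j=1}^n\log\max\big(s_j(A_N-z),\delta\big)\ge U_\nu(z).$$

*Proof.* Assume $2\eta\le1$, and put $\ell=\log(1/\delta)$. The function
$$\phi(t)=\tfrac12\log t-2\eta\,t^{-1/2}-\ell\,\Big(2-\frac{t}{4\eta^2}\Big)_+$$
is concave on $(0,\infty)$, since each of its three terms is. It satisfies
$$\log\max(r-\eta,\delta)\ge\phi(r^2)\qquad(r>0). \tag{7}$$
Indeed, for $r\ge2\eta$ we have $\log(r-\eta)\ge\log r-2\eta/r$. For $r<2\eta$ we have $\phi(r^2)\le-\ell=\log\delta$.

Choose an orthonormal basis $(u_j)$ of $H_N$ with $\|(A_N-z)u_j\|=s_j:=s_j(A_N-z)$. Put $q=|f_0-z|^2$. By (5),
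$$s_j\ge\Big(\int q\,|u_j|^2d\mu\Big)^{1/2}-\eta .$$
Apply (7), and then Jensen's inequality for the probability measure $|u_j|^2d\mu$:
$$\log\max(s_j,\delta)\ge\phi\Big(\int q\,|u_j|^2d\mu\Big)\ge\int\phi(q)\,|u_j|^2d\mu .$$
Now average over $j$. Since $\int q^{-1/2}d\mu\le1+K$ and $\mu\{q<8\eta^2\}\le8K\eta^2$, we get
$$\frac1n\sum_j\log\max(s_j,\delta)\ge\int\log|f_0-z|\,\rho_N\,d\mu-\big(2(1+K)\eta+16K\eta^2\ell\big)\sup\rho_N .$$
By (4), the right side tends to $U_\nu(z)$. ∎

### A lower bound on the potential suffices

**Lemma 3.** *Let $\nu_N$ and $\nu$ be compactly supported probability measures on $\mathbb C$ such that*

(a) $\liminf_N U_{\nu_N}(z)\ge U_\nu(z)$ *for almost every $z$;*

(b) $\limsup_N\int|w|^2d\nu_N\le\int|w|^2d\nu$.

*Then $\nu_N\to\nu$ weakly.*

*Proof.* By (b), the sequence is tight, and any subsequential limit $\tau$ satisfies $\int|w|^2d\tau\le\int|w|^2d\nu$. We must show that $\tau=\nu$.

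For $t>0$, the function $w\mapsto\log\max(|z-w|,t)$ is continuous and is $o(|w|^2)$ at infinity. By (b), its integrals therefore converge along the subsequence. So (a) gives $\int\log\max(|z-w|,t)\,d\tau(w)\ge U_\nu(z)$. Letting $t\downarrow0$, we obtain $U_\tau\ge U_\nu$ almost everywhere.

Let the disc $D=\{|z|\le R\}$ contain the support of $\nu$. The mean of $\log|z-w|$ over $z\in D$ is
$$\frac2{R^2}\int_0^Rr\log\max(r,|w|)\,dr\le\log R-\frac12+\frac{|w|^2}{2R^2}.$$
Here equality holds for $w\in D$. For $w\notin D$, the inequality is $\log x\le(x^2-1)/2$ with $x=|w|/R$. Integrating in $w$ gives
$$\frac1{\pi R^2}\int_D(U_\tau-U_\nu)\,d^2z\le\frac1{2R^2}\Big(\int|w|^2d\tau-\int|w|^2d\nu\Big)\le0 .$$
The integrand on the left is nonnegative, so it vanishes almost everywhere in $D$. Since $R$ can be arbitrarily large, taking Laplacians gives $\tau=\nu$. ∎

## 4. Proof of the theorem

Put $A_N=T_Nf$ and $M_N=A_N+\delta G_N$. We check that conditions (a) and (b) of Lemma 3 hold almost surely.

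**(a)** Fix a good $z$, and put $s_j=s_j(A_N-z)$. Apply Lemma 1 with $t=1/N$. By the Borel–Cantelli lemma, almost surely, for all large $N$,
$$U_{\nu_N}(z)=\frac1n\log|\det(M_N-z)|\ge\frac1n\sum_{j=1}^n\log\max(s_j,\delta)-\frac1n\log\frac{N^2\max(s_n,\delta)}{\delta}.$$
The last term tends to zero, because $s_n=O(1)$, $\log(1/\delta)=o(N)$ and $n\sim cN^d$. Lemma 2 applies to the sum, because $\eta^2=O(1/N)$. Thus $\liminf U_{\nu_N}(z)\ge U_\nu(z)$ almost surely. By Fubini's theorem, almost surely this holds for almost every $z$.

**(b)** The variable $\|G_N\|_{HS}^2$ has mean $n^2$ and variance $n^2$. By Chebyshev's inequality and the Borel–Cantelli lemma, almost surely $\|G_N\|_{HS}\le2n$ for all large $N$.

Putting $M_N$ in triangular form in an orthonormal basis gives Schur's inequality, $\sum_j|\lambda_j|^2\le\|M_N\|_{HS}^2$. Applying (5) to an orthonormal basis and using the triangle inequality, we obtain
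$$\Big(\int|w|^2d\nu_N\Big)^{1/2}\le\frac{\|M_N\|_{HS}}{\sqrt n}\le\Big(\int|f_0|^2\rho_N\,d\mu\Big)^{1/2}+\eta+2\delta\sqrt n .$$
By (3) and (4), the right side tends to $(\int|w|^2d\nu)^{1/2}$.

Lemma 3 now proves the theorem. ∎

## 5. Complements

Nothing in this section is used above.

### 5.1. The range (3) is optimal

Let $a>0$. If $f=0$ and $\delta=aN^{-d/2}$, the circular law [TV] shows that $\nu_N$ tends to the uniform measure on a disc of positive radius. But $\nu$ is a point mass.

For the other end of the range, take $X=\mathbb{CP}^1$ and $L=\mathcal O(1)$ with the Fubini–Study metric, and let $f(w)=2w/(1+|w|^2)$. The support of $\nu$ is the closed unit disc. The space $H_N$ has the orthogonal basis $1,w,\dots,w^N$, so $n=N+1$. By rotational symmetry, $A_N=T_Nf$ is a weighted shift in this basis. Thus $A_N^n=0$, and also $\|A_N\|\le1$.

Take $\delta=e^{-aN}$ and $r=e^{-a/2}$. For $|z|\ge r$, the finite Neumann series gives $\|(z-A_N)^{-1}\|\le nr^{-n}$. Almost surely, for large $N$,
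$$\delta\|G_N\|\,nr^{-n}\le2n^2e^{-a(N-1)/2}<1 .$$
All eigenvalues of $A_N+\delta G_N$ then lie in $\{|z|<r\}$, so $\nu_N\not\to\nu$.

### 5.2. Non-Gaussian noise

Oltman also states a version with general entries and $\delta=N^{-d}$ [O1, Theorem 3]. Lemmas 2 and 3 give this too, again without (1). As in [O1], this case uses a least singular value theorem of Tao and Vu.

Let $\xi$ be a complex random variable with finite nonzero variance, and let $W$ be an $n\times n$ matrix of independent copies of $\xi$. By [TV, Theorem 2.1], there are constants $b,C>0$ such that, for every deterministic $B$ with $\|B\|\le n^2$,
$$\mathbb P\big(s_n(B+W)\le n^{-b}\big)\le Cn^{-2}. \tag{8}$$

**Proposition.** *For $f$ as in the theorem, the empirical measure of $M_N=T_Nf+N^{-d}W_N$ converges weakly to $\nu$ almost surely.*

*Proof.* Put $m=N^d$ and $k=\lceil n^{2/3}\rceil$. We again check the conditions of Lemma 3.

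(a) By Markov's inequality, each row of $W_N$ has squared norm above $n^{3/2}$ with probability $O(n^{-1/2})$. By Hoeffding's inequality, more than $k$ rows do so with probability at most $e^{-n^{1/3}}$, which is summable in $N$.

After these rows are set to zero, the squared Hilbert–Schmidt norm is at most $n^{5/2}$. So the $(k+1)$-st singular value of the resulting matrix is at most $n^{11/12}$. Thus, almost surely, for large $N$,
$$W_N/m=E_N+F_N,\qquad\|E_N\|=O(n^{-1/12}),\qquad\operatorname{rank}F_N\le2k .$$

Fix a good $z$, and put $\sigma=n^{-b}/m$. By (8) with $B=m(A_N-z)$, almost surely $s_n(M_N-z)\ge\sigma$ for large $N$. The rank bound gives $s_j(M_N-z)\ge s_{j+2k}(A_N+E_N-z)$ for $j\le n-2k$. Hence
$$\log|\det(M_N-z)|\ge\sum_{j=1}^n\log\max\big(s_j(A_N+E_N-z),\sigma\big)-O(k\log N).$$
Apply Lemma 2 to $A_N+E_N$, with $\sigma$ in place of $\delta$ and $\eta=O(N^{-1/2}+n^{-1/12})$. Since $k\log N=o(n)$, Fubini's theorem gives (a).

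(b) As in §4, it suffices to show that $m^{-3}\|W_N\|_{HS}^2\to0$ almost surely. Put
$$S_N=\sum_{i,j}\min\big(1,|(W_N)_{ij}|^2/m^3\big).$$
By independence,
$$\mathbb E S_N^2\le Cm^{-2}+Cm^2\,\mathbb E\min(1,|\xi|^4/m^6).$$
Splitting the sum at $m=x^{1/3}$ shows that $\sum_{m\ge1}m^2\min(1,x^2/m^6)\le Cx$ for $x\ge0$. Since $\mathbb E|\xi|^2<\infty$, it follows that $\sum_N\mathbb ES_N^2<\infty$. So $S_N\to0$ almost surely. Once $S_N<1$, we have $S_N=m^{-3}\|W_N\|_{HS}^2$. ∎

By the portmanteau theorem, both results imply the counting form of the Weyl law. Almost surely,
$$\frac1n\#\{j:\lambda_j\in\Lambda\}\longrightarrow\mu\{f_0\in\Lambda\}$$
for every Borel set $\Lambda$ with $\nu(\partial\Lambda)=0$. This is [O1, Theorem 1], with a boundary condition added. Some condition on $\Lambda$ is necessary: for discrete $\xi$, one could otherwise take $\Lambda$ to be the countable set of all possible eigenvalues.

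## References

[BPZ] A. Basak, E. Paquette, O. Zeitouni, *Regularization of non-normal matrices by Gaussian noise: the banded Toeplitz and twisted Toeplitz cases*, Forum Math. Sigma 7 (2019), e3.

[Bt] N. Bertoni, *A probabilistic Weyl law for quantized tori with random potentials*, arXiv:2611.36359.

[Bz] F. A. Berezin, *Covariant and contravariant symbols of operators*, Math. USSR-Izv. 6 (1972), 1117–1151.

[CZ] T. J. Christiansen, M. Zworski, *Probabilistic Weyl laws for quantized tori*, Comm. Math. Phys. 299 (2010), 305–334.

[G] V. L. Girko, *Circular law*, Theory Probab. Appl. 29 (1985), 694–706.

[GWZ] A. Guionnet, P. M. Wood, O. Zeitouni, *Convergence of the spectral measure of non-normal matrices*, Proc. Amer. Math. Soc. 142 (2014), 667–679.

[HS] M. Hager, J. Sjöstrand, *Eigenvalue asymptotics for randomly perturbed non-selfadjoint operators*, Math. Ann. 342 (2008), 177–243.

[HSW] X. Hu, Z. Song, X. Wu, *Least singular values of Gaussian matrices with deterministic shifts*, arXiv:2610.27008.

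[L] E. H. Lieb, *The classical limit of quantum spin systems*, Comm. Math. Phys. 31 (1973), 327–340.

[MM] X. Ma, G. Marinescu, *Holomorphic Morse Inequalities and Bergman Kernels*, Progr. Math. 254, Birkhäuser, 2007.

[N] L. Noël, *Probabilistic Weyl law for twisted Toeplitz matrices with rough symbols*, arXiv:2604.07370.

[O1] I. Oltman, *A probabilistic Weyl-law for perturbed Berezin–Toeplitz operators*, J. Spectr. Theory 13 (2023), 727–754. Theorem numbers refer to arXiv:2207.09599.

[O2] I. Oltman, *An exotic calculus of Berezin–Toeplitz operators*, preprint, 2022.

[R] W. Rudin, *Real and Complex Analysis*, 3rd ed., McGraw-Hill, 1987.

[S] P. Śniady, *Random regularization of Brown spectral measure*, J. Funct. Anal. 193 (2002), 291–313.

[T] G. Tian, *On a set of polarized Kähler metrics on algebraic manifolds*, J. Differential Geom. 32 (1990), 99–130.

[TV] T. Tao, V. Vu, *Random matrices: the circular law*, Commun. Contemp. Math. 10 (2008), 261–307; arXiv:0708.2895.

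[V] M. Vogel, *Almost sure Weyl law for quantized tori*, Comm. Math. Phys. 378 (2020), 1539–1585.

[VZ] M. Vogel, O. Zeitouni, *Deterministic equivalence for noisy perturbations*, Proc. Amer. Math. Soc. 149 (2021), 3905–3911.
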